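\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hh}{\hat{\mathfrak{h}}}
\newcommand{\hphi}{\hat{\varphi}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hH}{\hat{H}}
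\newcommand{\hPhi}{\hat{\Phi}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Diag}{\mathbf{Diag}}
\newcommand{\Rep}{\mathbf{Rep}}

\title[Linear modules over transitive quandle spaces]
{Linear modules over transitive quandle spaces and their infinitesimal description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A30; Secondary 14M17, 17D99, 22F30, 57K12}
\keywords{Quandle module; Regular $s$-manifold; Lie-Yamaguti algebra; Homogeneous vector bundle}

\begin{document}

\begin{abstract}
We classify all linear quandle modules over a connected transitive smooth quandle,
complex analytic quandle or complex quandle variety
in terms of finite dimensional representations of two Lie groups,
and we compare the result with the corresponding Lie algebra data.
No regularity or simple connectivity is assumed.
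It follows that Takahashi's functor from regular modules over a regular $s$-manifold
to representations of its infinitesimal $s$-manifold is always fully faithful,
and we determine its image.
\end{abstract}

\maketitle

\section{Introduction}

Quandles (\cite{Joyce1982}, \cite{Matveev1982}) axiomatize both conjugation in a group
and the point reflections of a symmetric space.
Their modules (\cite{AG2003}, \cite{Jackson2005}) serve as coefficients for cohomology
and as the linear parts of extensions.
If the quandle is a manifold and the module is a vector bundle,
one would like to have a Lie theory, that is,
a classification of modules by finite dimensional algebraic data.
Takahashi (\cite{Takahashi2021}) obtained one
for regular modules over simply-connected regular $s$-manifolds.
Here we obtain one for all linear modules over all connected transitive quandle spaces.

\subsection{Quandle spaces and regular $s$-manifolds}

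By a quandle space we mean a smooth manifold, a complex manifold or a variety over $\bC$
with a compatible quandle operation $x\rhd y=s_x(y)$.
It is transitive if the maps $s_x$ generate a transitive group.
It is a regular $s$-manifold if it is nonsingular and $1-d_xs_x$ is invertible for all $x$.
Connected regular $s$-manifolds are transitive,
and the tangent space $T=T_qQ$ of such a space is a Lie-Yamaguti algebra $(T,*,[\ ])$.
With the automorphism $\sigma=d_qs_q$ it forms an infinitesimal $s$-manifold (\cite{Kowalski1980}).
Many transitive quandle spaces are not regular;
the nontrivial unipotent class of $\mathrm{SL}(2,\bC)$ is one.

\subsection{Modules and representations of Lie-Yamaguti algebras}

A linear module over $Q$ is a vector bundle $\cA$ with maps
$\eta_{xy}:\cA_y\to\cA_{x\rhd y}$ and $\tau_{xy}:\cA_x\to\cA_{x\rhd y}$
subject to four identities (Definition \ref{def_module}).
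It is regular if $\tau_{qq}=1-\eta_{qq}$ is invertible.
For a connected regular $s$-manifold $Q$,
\cite[Theorem 5.1]{Takahashi2021} provides a faithful functor
\[
\cF:\Mod^r(Q)\longrightarrow\Rep^r(T,\sigma),\qquad \cA\mapsto\cA_q,
\]
from regular modules to regular representations of $(T,\sigma)$.
It is shown there to be an equivalence when $Q$ is simply-connected
and the setting is smooth or complex analytic.

There are several related results.
Bundles over symmetric spaces were treated by Bertram and Didry (\cite{BD2009}).
When the standard enveloping Lie algebra of $T$ is semisimple,
Takahashi (\cite{Takahashi2024}) described the representations of $(T,\sigma)$
by ``effective and minimal'' representations of that Lie algebra.
For abstract transitive quandles, Uematsu (\cite{Uematsu2023})
classified the irreducible modules
by irreducible modules over the fundamental group and the associated group of the quandle.

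The theorem of \cite{Takahashi2021} becomes false if the word ``regular'' is simply deleted
from both categories, already for the $2$-sphere (Example \ref{ex_sphere}).
If $Q$ itself is not regular, the pair $(T,\sigma)$ is not available at all.
We therefore need a different kind of data.

\subsection{Envelopes and diagrams}

Let $Q$ be a connected transitive quandle space and $q\in Q$.
We construct a canonical presentation $Q=G/H$, the \emph{universal envelope}.
Here $G$ is a connected Lie group (complex Lie group, algebraic group)
with an automorphism $\Phi$ fixing $H$ pointwise.
We also construct an explicit finite dimensional Lie algebra $\hg$
with a subalgebra $\hh$ and an automorphism $\hphi$.
It is a central extension of the Lie algebra $\fk$ of the transvection group of $Q$,
and $\hphi$ lifts the automorphism $\varphi$ of $\fk$ induced by $s_q$.
Let $\hG$ be the simply-connected group with Lie algebra $\hg$; it acts transitively on $Q$.

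A \emph{diagram} consists of a representation $W$ of $G$,
an operator $s\in\GL(W)$ with $sgs^{-1}=\Phi(g)$,
a representation $V$ of $H$, and $H$-linear maps
\[
u:W\to V,\qquad v:V\to W\qquad\text{with}\qquad vu=1-s.
\]
We require that $W$ and $V$ be finite dimensional, that $v(V)$ generate $W$,
and that $\ker u$ contain no nonzero $G$-submodule.
\emph{Infinitesimal diagrams} are defined in the same way from $(\hg,\hh,\hphi)$.
A diagram is \emph{nondegenerate} if $u$ is surjective and $v$ is injective,
and \emph{regular} if $uv$ is invertible.

\subsection{Main result}

\begin{theorem}[=Theorem \ref{thm_main}]
Let $Q$ be a connected transitive quandle space and $q\in Q$.

(1) The category $\Mod(Q)$ of all linear modules over $Q$ is equivalent to the category of diagrams.
Under the equivalence, $V=\cA_q$ and $\tau_{qq}=uv$.

(2) Differentiation gives a faithful functor $\cL$ from $\Mod(Q)$ to infinitesimal diagrams.
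It is full if $Q$ is simply-connected.
For every $Q$, it is full on nondegenerate modules, and in particular on regular ones.

(3) Let $Q$ be simply-connected, and smooth or complex analytic.
An infinitesimal diagram comes from a module if and only if
its monodromy $\pi_2(Q)\to\GL(V)$ is trivial.
This always holds for nondegenerate diagrams, and $\cL$ is an equivalence if $\pi_2(Q)=0$.

(4) For every $Q$, a nondegenerate infinitesimal diagram comes from a module if and only if
$\hG\to\GL(W);\ g\mapsto gsg^{-1}$ descends to a morphism $Q\to\GL(W)$.

(5) Let $Q$ be a simply-connected variety.
All nondegenerate (equivalently, all regular) infinitesimal diagrams come from modules
if and only if no eigenvalue of $\varphi$ on $\fk/[\fk,\fk]$ is a root of unity.
\end{theorem}

For regular $s$-manifolds this has the following consequence.

\begin{theorem}[see Theorem \ref{thm_regular}]
For every connected regular $s$-manifold, in each of the three settings,
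the functor $\cF$ is fully faithful, and its essential image is given by (4) above.
If $Q$ is a simply-connected variety, then $\cF$ is an equivalence if and only if
no eigenvalue of $\sigma$ on $T/(T*T+[T,T,T])$ is a root of unity.
\end{theorem}

We also determine the simple modules,
and show that continuous modules over $Q$ are automatically smooth.
For quandles that are not connected and transitive we obtain only a partial description
(Propositions \ref{prop_factor} and \ref{prop_finite}(1)).
Example \ref{ex_sharp} shows that without transitivity a module is not determined by infinitesimal data,
and that finite dimensionality of $W$ can fail if either hypothesis is dropped.

The proof does not pass through the infinitesimal algebra of the total space of $\cA$,
which need not be transitive.
Instead we factor $\tau_{xy}$ through a space $W$ of sections of $\cA$.
The module axioms then reduce to equivariance and the relations $vu=1-s$, $uv=1-\eta_{qq}$.
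These relations are familiar from the gluing of perverse sheaves (\cite{Beilinson1987}),
although we use nothing from that theory,
and the two conditions on $v(V)$ and $\ker u$
are analogues of minimality and effectivity in \cite{Takahashi2024}.
The remaining work is to show that $W$ is finite dimensional
and that the maps $\eta$ come from an action of one Lie group $G$, independent of $\cA$.

\subsection{Plan of the paper}

Section 2 constructs $\hg$ and the universal envelope.
Section 3 contains the factorization of $\tau$ and the two finiteness statements just mentioned.
Section 4 compares diagrams with infinitesimal diagrams.
Section 5 contains the main theorem, its consequences and examples.

\section{Quandle spaces, their envelopes and Lie algebras}

We treat three settings at once:
smooth manifolds, complex manifolds (both Hausdorff and second countable),
and reduced separated schemes of finite type over $\bC$, called varieties.
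A \emph{morphism} is a smooth, holomorphic or regular map, respectively.
In the algebraic setting, ``manifold'' means nonsingular variety,
and ``Lie group'' means algebraic group, not necessarily affine.
Density and homotopy groups refer to the classical topology.
Vector bundles and representations have scalars in $\bK$,
which is $\bC$, or possibly $\bR$ in the smooth setting.
Representations of Lie groups and Lie algebras are finite dimensional,
and those of Lie groups are morphisms.

We often use the following fact,
which comes from local sections or from faithfully flat descent.
\begin{itemize}
\item[(Des)]
Let $p:Y\to X$ be a surjective submersion of manifolds.
A map $f$ defined on $X$ is a morphism if $f\circ p$ is.
A subset $S\subseteq X$ is a closed submanifold if $p^{-1}(S)$ is.
\end{itemize}

\begin{lemma}\label{lem_words}
Let $M$ be a connected manifold, $L$ a Lie group,
and $c:M\to L$ a morphism whose image contains $e$.
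Let $L'$ be the abstract subgroup generated by $c(M)$.

(1) $L'$ is a connected Lie subgroup, closed in the algebraic setting,
and $c:M\to L'$ is a morphism.
Some \emph{word} $M^n\to L';\ (x_i)\mapsto c(x_1)^{\pm1}\cdots c(x_n)^{\pm1}$
is a submersion on a nonempty open set.

(2) An abstract homomorphism $f$ from $L'$ to a Lie group is a morphism if $f\circ c$ is.
\end{lemma}

\begin{proof}
(1) In the algebraic setting $L'$ is closed and connected by \cite[Proposition 2.2]{Borel1991}.
Otherwise it is arcwise connected, hence an immersed real Lie subgroup (\cite{Yamabe1950}),
and smooth maps to $L$ with values in $L'$ are smooth into $L'$.
The images of countably many words cover $L'$, so Sard's theorem gives the last assertion.
In the complex analytic setting words are holomorphic,
so the tangent spaces of $L'$ are complex subspaces.

(2) By (1) and (Des), $f$ is a morphism on a nonempty open set, and hence on its translates.
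\end{proof}

\begin{definition}
A \emph{quandle} is a set with an operation $x\rhd y=s_x(y)$
such that each $s_x$ is bijective, $s_x(x)=x$, and $s_xs_y=s_{x\rhd y}s_x$.
A \emph{quandle space} is a manifold or variety $Q$ with a quandle operation
for which $(x,y)\mapsto(x,x\rhd y)$ is an automorphism of $Q\times Q$.
It is \emph{transitive} if the $s_x$ generate a transitive group.
Given $q\in Q$, the \emph{transvection group} $\Tr(Q)$ is generated by the $s_xs_q^{-1}$.
\end{definition}

For the rest of this section, $Q$ is a connected transitive quandle space, $q\in Q$, and $K=\Tr(Q)$.
Since $s_q$ normalizes $K$ and fixes $q$, the group $K$ is transitive.
The next theorem is due to Ishikawa (\cite{Ishikawa2018}) in the smooth case
and to Takahashi (\cite{Takahashi2016}) in the algebraic case;
for regular $s$-manifolds see \cite{Kowalski1980}.
As \cite{Ishikawa2018} is a preprint, we include an argument for the non-algebraic cases.

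\begin{theorem}\label{thm_transvection}
The group $K$ is a connected Lie group, its action on $Q$ is a morphism,
and conjugation by $s_q$ is an automorphism of the Lie group $K$.
\end{theorem}

\begin{proof}
A transitive variety is nonsingular, so \cite{Takahashi2016} applies to it.
In the other settings, call a smooth vector field $\zeta$ a derivation
if $\zeta(x\rhd y)=d\mu(\zeta(x),\zeta(y))$, where $\mu$ is the operation.
Derivations form a Lie algebra $\fD$.
For $a=\dot x(0)\in T_xQ$ put $\xi_a=\frac{d}{dt}|_{t=0}\,s_{x(t)}s_x^{-1}\in\fD$.
Automorphisms $g$ of $Q$ satisfy $g_*\xi_a=\xi_{dg(a)}$,
so they preserve the span $\fL$ of all $\xi_a$.
Hence the logarithmic derivatives of words in the $s_x^{\pm1}$ lie in $\fL$.
By Sard's theorem and transitivity, $\fL$ spans every tangent space.
The defining condition of $\fD$ can be written as
\begin{equation}\label{eq_der}
\zeta-(s_x)_*\zeta=\xi_{\zeta(x)}\qquad(x\in Q).
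\end{equation}
Differentiating in the direction $a\in T_xQ$,
we get $[\xi_a,(s_x)_*\zeta]=0$ whenever the $1$-jet of $\zeta$ at $x$ vanishes.
Thus every element of $\fL$ acts on $\fD$ with finite rank.

Choose $X_1,\dots,X_n\in\fL$ giving a basis of $T_qQ$,
and let $\fD_q$ be the subalgebra of derivations vanishing at $q$.
By \eqref{eq_der}, $(s_q)_*$ fixes $\fD_q$ pointwise,
so $\mathrm{ad}\,\fD_q$ preserves $\fL_q:=(1-(s_q)_*)\fD=\{\xi_a\mid a\in T_qQ\}$.
By the Poincar\'e-Birkhoff-Witt theorem, the ideal $I$ of $\fD$ generated by $\fL_q$
lies in $\fL_q+\sum_i[X_i,\fD]$, and so is finite dimensional.
For a path $x(t)$ starting at $q$,
the family $g_t=s_{x(t)}s_q^{-1}$ is the flow of $\xi_{\dot x(t)}$.
Any solution of the linear equation $\dot\zeta_t=-[\xi_{\dot x(t)},\zeta_t]$ in $I$
satisfies $\zeta_t=(g_t)_*\zeta_0$.
Therefore $I$ is $K$-invariant and contains $\fL$.
So $\fL$ is finite dimensional, and it is a Lie algebra because it is $K$-invariant.

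Take a basis $\xi_{\dot x_i(0)}$ of $\fL$
and put $w(t_1,t_2,\dots)=\prod_is_{x_i(t_i)}s_{x_i(0)}^{-1}\in K$.
Near $0$, the right logarithmic derivative $\omega$ of $w$
maps each tangent space isomorphically onto $\fL$.
For $X\in\fL$, let $b(t)$ be the integral curve of $\omega^{-1}(X)$ through $0$.
Then $w(b(t))$ is the flow of $X$ on all of $Q$ for small $t$.
Hence $X$ is complete and its flow lies in $K$.
By \cite{Palais1957}, a finite dimensional Lie algebra of complete vector fields
integrates to an effective smooth action of a connected Lie group.
This group is contained in $K$, and it contains the flows $g_t$ above, so it is $K$.
Conjugation by $s_q$ is smooth since it preserves $\fL$.
In the complex analytic setting $\fL$ is a complex Lie algebra of holomorphic vector fields,
so all these structures are holomorphic.
\end{proof}

\subsection{Envelopes}

The following is a version of Joyce's augmented quandles (\cite{Joyce1982}) for Lie groups.

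\begin{definition}
An \emph{envelope} of $(Q,q)$ is a connected Lie group $G$
with a transitive action on $Q$ and an automorphism $\Phi$ such that:
\begin{itemize}
\item[(E1)] $\Phi$ fixes the stabilizer $H=G_q$ pointwise, and $gq\rhd g'q=g\Phi(g^{-1}g')q$.
\item[(E2)] $G$ is generated by the image of the morphism $c:Q\to G$ given by $c(gq)=g\Phi(g)^{-1}$.
\end{itemize}
A \emph{morphism of envelopes} is a homomorphism of Lie groups compatible with the maps $c$.
\end{definition}

Put $G^+=G\rtimes_\Phi\langle s\rangle$, with $s$ of infinite order, and $\kappa(x)=c(x)s$.
The group $G^+$ acts on $Q$, with $s$ acting as $s_q$.
It is generated by $\kappa(Q)$, the element $\kappa(x)$ acts as $s_x$, and
\begin{equation}\label{eq_kappa}
\kappa(gx)=g\kappa(x)g^{-1}\qquad(g\in G^+,\ x\in Q).
\end{equation}
In particular $\Phi(c(x))=c(s_qx)$.
So a morphism of envelopes is surjective and compatible with $\Phi$ and with the actions.
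The group $K$ is an envelope,
and by Lemma \ref{lem_words}(2) every envelope has a morphism to $K$.
Its kernel is central by \eqref{eq_kappa}.

\begin{lemma}\label{lem_make}
Let $L$ be a Lie group with an automorphism $\Phi$, and let $L\rtimes_\Phi\langle s\rangle$ act on $Q$.
Let $c:Q\to L$ be a morphism with $c(q)=e$.
Assume that $\kappa(x)=c(x)s$ acts as $s_x$ and that $\kappa(x\rhd y)=\kappa(x)\kappa(y)\kappa(x)^{-1}$.
Then the subgroup $G$ generated by $c(Q)$ is an envelope.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_words}, $G$ is a connected Lie group, and it maps onto $K$.
Formula \eqref{eq_kappa} holds for all $g$ in the group generated by $\kappa(Q)$.
For $g=s^{\pm1}$ it shows that $\Phi$ preserves $G$.
For $x=q$ and $g\in G$ it reads $\kappa(gq)=gsg^{-1}$, which gives (E1) and (E2).
\end{proof}

\begin{lemma}\label{lem_ideal}
Let $G$ be a connected Lie group with Lie algebra $\fg$, and let $\Phi$ be an automorphism with differential $\varphi$.
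The elements $g\Phi(g)^{-1}$ generate $G$ if and only if $(1-\varphi)\fg$ generates $\fg$ as an ideal.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the ideal generated by $(1-\varphi)\fg$, and put $\gamma(g)=g\Phi(g)^{-1}$.
The image of $\gamma$ generates a connected Lie subgroup $N$,
which is normal since $g'\gamma(g)g'^{-1}=\gamma(g'g)\gamma(g')^{-1}$.
Hence $\mathrm{Lie}(N)\supseteq\mathfrak n$.
The right logarithmic derivative of $\gamma$ at $g$ has image $\mathrm{Ad}(g)(1-\varphi)\fg\subseteq\mathfrak n$.
So that of every word takes values in $\mathfrak n$,
and $\mathrm{Lie}(N)=\mathfrak n$ by Lemma \ref{lem_words}(1).
\end{proof}

\subsection{The Lie algebra $\hg$ and the universal envelope}

Let $\fk$ and $\fk_q$ be the Lie algebras of $K$ and $K_q$,
let $\varphi$ be the automorphism induced by $s_q$,
and write $\overline X$ for the class of $X\in\fk$ in $T=\fk/\fk_q$.
The construction below imitates that of a universal central extension.
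For Lie-Yamaguti algebras a related quotient of $T\oplus\Lambda^2T$ appears in \cite{BBW2026}.

\begin{construction}
Let $\hg$ be the quotient of the vector space $T\oplus\Lambda^2\fk$ by the relations
\[
[X,Y]\wedge Z+[Y,Z]\wedge X+[Z,X]\wedge Y=0,\qquad
\overline{[X,Y]}=X\wedge Y-\varphi X\wedge\varphi Y .
\]
The formulas
\begin{gather*}
\partial(\overline X)=X-\varphi X,\qquad \partial(X\wedge Y)=[X,Y],\\
\hphi(\overline X)=\overline{\varphi X},\qquad \hphi(X\wedge Y)=\varphi X\wedge\varphi Y
\end{gather*}
respect the relations, and define $\partial:\hg\to\fk$ and $\hphi\in\GL(\hg)$ with $\partial\hphi=\varphi\partial$.
Put $[a,b]=\partial a\wedge\partial b$.
Then $\partial[a,b]=[\partial a,\partial b]$, and the first relation gives the Jacobi identity.
Thus $\hg$ is a Lie algebra, $\hphi$ is an automorphism, and $\ker\partial$ is central.
The second relation gives
\begin{equation}\label{eq_hphi}
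a-\hphi(a)=\overline{\partial a}\qquad(a\in\hg).
\end{equation}
Hence $\hphi$ fixes the subalgebra $\hh=\partial^{-1}(\fk_q)$ pointwise.
\end{construction}

\begin{lemma}\label{lem_hg}
(1) For every envelope $G$ there is a surjective homomorphism $\hg\to\fg=\mathrm{Lie}(G)$ over $\fk$
which commutes with the automorphisms. In particular, $\partial$ is surjective.

(2) $(1-\hphi)\hg$ generates $\hg$ as an ideal.

(3) $\hh\subseteq[\hg,\hg]$. Hence $\hg/[\hg,\hg]\cong\fk/[\fk,\fk]$, and $1$ is not an eigenvalue of $\varphi$ on this space.
If $\fk$ is semisimple, then $\hg=\fk$.
\end{lemma}

\begin{proof}
(1) Write $\varphi$ also for the automorphism of $\fg$, and let $X'\in\fg$ denote a lift of $X\in\fk$.
Send $\overline X$ to $X'-\varphi X'$ and $X\wedge Y$ to $[X',Y']$.
This is independent of the choices,
since $\varphi$ fixes the preimage of $\fk_q$ and the kernel of $\fg\to\fk$ is central.
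It respects the relations, lies over $\fk$, and is compatible with brackets and automorphisms.
Its image $(1-\varphi)\fg+[\fg,\fg]$ is an ideal, equal to $\fg$ by Lemma \ref{lem_ideal}.

(2) By (1) and \eqref{eq_hphi}, $(1-\hphi)\hg$ is the image of $T$.
The ideal it generates maps onto $\fk$ by Lemma \ref{lem_ideal},
so it also contains the image of $\Lambda^2\fk$.

(3) By (2), $1-\hphi$ is surjective on $\hg/[\hg,\hg]$, hence injective, and it kills $\hh$.
Note that $\ker\partial\subseteq\hh$.
The last assertion follows because central extensions of semisimple Lie algebras split.
\end{proof}

Let $\hG$ be the simply-connected real or complex Lie group with Lie algebra $\hg$,
and let $\hPhi$ be the automorphism integrating $\hphi$.
The group $\hG$ acts on $Q$ through $K$. Let $\hH$ be the stabilizer of $q$; its Lie algebra is $\hh$.
Since $\pi_1(\hG)=\pi_2(\hG)=0$, we have
\begin{equation}\label{eq_homotopy}
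\pi_1(Q)\cong\pi_0(\hH),\qquad\pi_2(Q)\cong\pi_1(\hH).
\end{equation}

\begin{proposition}\label{prop_universal}
There is a \emph{universal envelope} $G$, that is, one which has a morphism to every envelope.
In the smooth and complex analytic settings $G=\hG/N$,
where $N$ is the smallest closed normal Lie subgroup containing $h\hPhi(h)^{-1}$ for all $h\in\hH$.
If moreover $Q$ is simply-connected, then $G=\hG$.
\end{proposition}

\begin{proof}
Consider the smooth and complex analytic settings first.
For an envelope $G'$, Lemma \ref{lem_hg}(1) gives a homomorphism $\hG\to G'$ over $K$
commuting with the automorphisms.
It sends $\hH$ into the stabilizer of $q$, so it kills $N$.
In particular $N$ acts trivially on $Q$.
Also $N$ is $\hPhi$-stable, because $\hH$ is.
The quotient $\hG/N$ satisfies (E1) by the definition of $N$,
and (E2) by Lemmas \ref{lem_ideal} and \ref{lem_hg}(2).
Thus it is universal.
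If $Q$ is simply-connected, then $\hH$ is connected, so $\hPhi$ fixes it and $N$ is trivial.

In the algebraic setting, Lemma \ref{lem_hg}(1) allows us to choose an envelope $G_1$ of maximal dimension.
Choose a dominant word $Q^n\to G_1$.
Any morphism of envelopes $G'\to G_1$ is an isogeny, and the same word $Q^n\to G'$ is dominant.
So $\bC(G')$ embeds over $\bC(G_1)$ in the algebraic closure of $\bC(G_1)$ in $\bC(Q^n)$,
which is a finite extension.
We may therefore choose $G\to G_1$ of maximal degree.
For any envelope $G''$, Lemma \ref{lem_make} applied to $G\times G''$
gives an envelope mapping to both $G$ and $G''$.
Its map to $G$ has degree one, so is an isomorphism. Hence $G$ maps to $G''$.
\end{proof}

From now on $(G,H,\Phi)$ denotes the universal envelope.

\section{Linear modules and their factorization}

\begin{definition}[\cite{AG2003}, \cite{Jackson2005}, \cite{EM2016}, \cite{Takahashi2021}]\label{def_module}
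A \emph{module} over a quandle $X$ is a family of $\bK$-vector spaces $(\cA_x)_{x\in X}$
with isomorphisms $\eta_{xy}:\cA_y\to\cA_{x\rhd y}$ and linear maps $\tau_{xy}:\cA_x\to\cA_{x\rhd y}$ such that
\begin{itemize}
\item[(M1)] $\eta_{x,y\rhd z}\eta_{yz}=\eta_{x\rhd y,x\rhd z}\eta_{xz}$,
\item[(M2)] $\eta_{x,y\rhd z}\tau_{yz}=\tau_{x\rhd y,x\rhd z}\eta_{xy}$,
\item[(M3)] $\tau_{x,y\rhd z}=\eta_{x\rhd y,x\rhd z}\tau_{xz}+\tau_{x\rhd y,x\rhd z}\tau_{xy}$,
\item[(M4)] $\eta_{xx}+\tau_{xx}=1$.
\end{itemize}
A \emph{linear module} over a quandle space $Q$ is a module
for which $\cA$ is a vector bundle of finite rank and $\eta$, $\tau$ are bundle morphisms over $Q\times Q$.
Linear modules, with the bundle morphisms commuting with $\eta$ and $\tau$, form a category $\Mod(Q)$.
\end{definition}

Let $\eta_x$ be the bijection of $\coprod_y\cA_y$ given by the maps $\eta_{xy}$.
Condition (M1) says that $\eta_x\eta_y\eta_x^{-1}=\eta_{x\rhd y}$.
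Equivalently, $g_x\mapsto\eta_x$ defines an action of the associated group
$\As(X)=\langle g_x\mid g_xg_yg_x^{-1}=g_{x\rhd y}\rangle$.

\begin{definition}
Suppose that $(\cA,\eta)$ satisfies (M1).
A \emph{factorization} is a $\bK[\As(X)]$-module $W$, of any dimension,
with linear maps $u_x:W\to\cA_x$ and $v_x:\cA_x\to W$ for $x\in X$ such that
\begin{itemize}
\item[(F1)] $gu_x=u_{gx}g$ and $gv_x=v_{gx}g$ for $g\in\As(X)$,
\item[(F2)] $v_xu_x=1-g_x$ and $u_xv_x=1-\eta_{xx}$,
\item[(F3)] $\sum_xv_x(\cA_x)=W$ and $\bigcap_x\ker u_x=0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop_factor}
Let $X$ be any quandle.

(1) For a factorization, $\tau_{xy}=u_{x\rhd y}v_x$ makes $(\cA,\eta)$ a module.

(2) Every module arises from a factorization $W=W(\cA)$, which is unique up to a unique isomorphism.

(3) A family of linear maps $f_x:\cA_x\to\cA'_x$ between modules, commuting with $\eta$,
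commutes with $\tau$ if and only if there is a linear map $f_W:W(\cA)\to W(\cA')$
with $f_Wv_x=v'_xf_x$ and $u'_xf_W=f_xu_x$ for all $x$.
Such a map is unique and $\As(X)$-linear.
\end{proposition}

\begin{proof}
(1) Condition (M2) follows from (F1), and (M4) from (F2).
Put $y'=x\rhd y$, $z'=x\rhd z$ and $p=y'\rhd z'=x\rhd(y\rhd z)$.
The right hand side of (M3) is
\[
g_{y'}u_{z'}v_x+u_pv_{y'}u_{y'}v_x=u_p\bigl(g_{y'}+(1-g_{y'})\bigr)v_x=u_pv_x=\tau_{x,y\rhd z}.
\]

(2) The group $\As(X)$ acts on the space $\prod_z\cA_z$ of sections by $(gw)(z)=g(w(g^{-1}z))$.
For $a\in\cA_x$ define a section $v_x(a)$ by
\[
v_x(a)(x\rhd y)=\tau_{xy}(a)\qquad(y\in X).
\]
Let $W$ be the span of these sections, and let $u_z$ be evaluation at $z$.
Then $\tau_{xy}=u_{x\rhd y}v_x$, and (F3) holds.
Condition (M2) says $g_xv_y=v_{x\rhd y}g_x$, so $W$ is $\As(X)$-stable and (F1) holds.
With the notation of (1), condition (M3) applied to $a$ says that $w=v_x(a)$ satisfies
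\[
w(p)=(g_{y'}w)(p)+v_{y'}(w(y'))(p).
\]
As $y'$ and $p$ are arbitrary, $1-g_{y'}=v_{y'}u_{y'}$ on $W$.
The other half of (F2) is (M4).
For any factorization inducing $\tau$, condition (F3) shows that $w\mapsto(u_zw)_z$
is an isomorphism onto the one just constructed.

(3) If $f$ commutes with $\tau$, applying $f$ to sections sends $v_x(a)$ to $v'_x(f_xa)$, and this defines $f_W$.
The converse follows from the formula for $\tau$.
Uniqueness follows from (F3), and linearity over $\As(X)$ from (F2).
\end{proof}

\begin{proposition}\label{prop_finite}
Let $\cA$ be a linear module over a quandle space $Q$.
Then $W(\cA)$ is finite dimensional in each of the following cases.

(1) $Q$ is a variety.

(2) $Q$ is connected and transitive.
\end{proposition}

\begin{proof}
(1) The map $(x,z)\mapsto u_zv_x$ is a global section of $\cA^\vee\boxtimes\cA$.
By the K\"unneth formula it is a finite sum $\sum\alpha_i\otimes w_i$,
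and $W(\cA)$ lies in the span of the sections $w_i$.

(2) A connected Lie group has a finitely generated dense subgroup:
take $\exp X_j$ and $\exp\sqrt2X_j$ for a real basis $X_j$ of its Lie algebra.
Applying this to $K$, we find $x_1=q,x_2,\dots,x_m\in Q$ such that
the orbit $O$ of $q$ under the group generated by the $s_{x_i}$ is dense.
The finite dimensional space $W_0=\sum_iv_{x_i}(\cA_{x_i})$
is stable under each $g_{x_i}=1-v_{x_i}u_{x_i}$, and hence under its inverse.
By (F1) it contains $v_x(\cA_x)$ for all $x\in O$.
Now $v_x(a)(z)$ is continuous in $a\in\cA$,
and a finite dimensional space of sections is closed under pointwise limits.
Thus $W_0=W(\cA)$.
\end{proof}

\begin{proposition}\label{prop_action}
Let $Q$ be connected and transitive, and let $\cA$ be a linear module.
There is an action of $G^+$ on $\cA$ by bundle automorphisms such that
$G\times\cA\to\cA$ is a morphism and $\kappa(x)$ acts as $\eta_x$.
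\end{proposition}

\begin{proof}
Put $V=\cA_q$.
Let $E$ be the group of bundle automorphisms $\gamma$ of $\cA$
which cover an element $\bar\gamma\in K$ and satisfy $\gamma\eta_x\gamma^{-1}=\eta_{\bar\gamma x}$ for all $x$.
By (M1), $E$ contains the elements $c(x)=\eta_x\eta_q^{-1}$,
and conjugation by $\eta_q$ is an automorphism $\Phi_E$ of $E$.
We will make $E$ a Lie group.

By Lemma \ref{lem_words}, some word in the $s_xs_q^{-1}$ is a submersion $U\to K$ on a nonempty open set $U\subseteq Q^n$.
Countably many translates of its image cover $K$; finitely many suffice in the algebraic setting.
Lift the word and the translating elements to words in the $c(x)$.
This gives a disjoint union $Y$ of copies of $U$ and a family $(\gamma_y)_{y\in Y}$ of products of elements $c(x)^{\pm1}$ such that
\begin{itemize}
\item $y\mapsto\bar\gamma_y$ is a surjective submersion $Y\to K$, and
\item the maps $Y\times\cA\to\cA;\ (y,a)\mapsto\gamma_y^{\pm1}a$ are morphisms.
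\end{itemize}
In particular $Y\times V\to\cA;\ (y,a)\mapsto\gamma_ya$ is a surjective submersion.

Let $\Delta$ be the group generated by the $\eta_x$, and let $\Delta_q$ be the stabilizer of $q$.
The kernel of $E\to K$ commutes with $\Delta$.
By transitivity it embeds in the centralizer $C$ of $\Delta_q$ in $\GL(V)$, which is a closed Lie subgroup.
Conversely, $f\in C$ extends to $\cA$ by $f(\gamma a)=\gamma f(a)$ for $\gamma\in\Delta$ and $a\in V$,
and the resulting map $C\times\cA\to\cA$ is a morphism by (Des).
So the kernel is $C$.

Let $P\to K$ be the principal $\GL(V)$-bundle whose fiber at $k$ consists of the isomorphisms $V\to\cA_{kq}$.
The map $\gamma\mapsto(\bar\gamma,\gamma|_V)$ identifies $E$ with a subset of $P$.
The preimage of $E$ under the surjective submersion
\[
Y\times\GL(V)\to P;\qquad(y,f)\mapsto(\bar\gamma_y,\gamma_y\circ f)
\]
is $Y\times C$.
By (Des), $E$ is a closed submanifold of $P$,
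and $Y\times C\to E;\ (y,f)\mapsto\gamma_yf$ is a surjective submersion.
By (Des) again, the maps $E\times\cA\to\cA;\ (\gamma,a)\mapsto\gamma^{\pm1}a$ are morphisms.
It follows that multiplication, inversion, $\Phi_E^{\pm1}$ and $c$
are morphisms when regarded as maps to $P$, and hence as maps to $E$.

By Lemma \ref{lem_make}, the subgroup of $E$ generated by $c(Q)$ is an envelope.
The universal envelope maps to it, so $G$ acts on $\cA$.
Let $s$ act as $\eta_q$.
\end{proof}

\section{Diagrams and infinitesimal diagrams}

In this section $Q$ is connected and transitive.

\begin{definition}
(1) A \emph{diagram} is a tuple $(W,s,V,u,v)$.
Here $W$ is a representation of $G$, the operator $s\in\GL(W)$ satisfies $sgs^{-1}=\Phi(g)$,
$V$ is a representation of $H$, and $u:W\to V$, $v:V\to W$ are $H$-linear maps such that
\begin{itemize}
\item[(D1)] $vu=1-s$,
\item[(D2)] $v(V)$ generates $W$ as a $G$-module, and $\ker u$ contains no nonzero $G$-submodule.
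\end{itemize}
A morphism is a pair $(f_W,f_V)$ of equivariant linear maps commuting with $u$ and $v$.
The category is denoted by $\Diag(G,H,\Phi)$.

(2) Replacing $(G,H,\Phi)$ by $(\hg,\hh,\hphi)$,
we obtain the category $\Diag(\hg,\hh,\hphi)$ of \emph{infinitesimal diagrams}.

(3) A diagram of either kind is \emph{nondegenerate} if $u$ is surjective and $v$ is injective,
and \emph{regular} if $uv$ is invertible.
\end{definition}

\begin{remark}\label{rem_diag}
(1) Put $\psi=1-uv$. Then $\psi u=us$ and $v\psi=sv$,
and $\psi$ is invertible with inverse $1+us^{-1}v$.

(2) The stabilizer commutes with $s$, so $(1-s)W$ is stable under it.
A nondegenerate diagram is thus determined by the pair $(W,s)$:
up to isomorphism, $V=(1-s)W$, $u=1-s$ and $v$ is the inclusion.
It is regular exactly when $W=(1-s)W\oplus\ker(1-s)$.
\end{remark}

Differentiating and pulling back along the surjection $\hg\to\mathrm{Lie}(G)$ gives a faithful functor
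\[
\cL:\Diag(G,H,\Phi)\to\Diag(\hg,\hh,\hphi).
\]
Condition (D2) is preserved because $G$ is connected.
We say that an infinitesimal diagram is \emph{integrable} if it lies in the essential image of $\cL$.

In every infinitesimal diagram, $W$ is a representation of $\hG$.
If $Q$ is simply-connected, then $\hH$ is connected and $V$ is a representation of its universal cover.
By \eqref{eq_homotopy} this gives a homomorphism $\pi_2(Q)\to\GL(V)$, the \emph{monodromy}.

\begin{proposition}\label{prop_diff}
(1) For diagrams $D$ and $D'$, the map $\mathrm{Hom}(D,D')\to\mathrm{Hom}(\cL D,\cL D')$ is bijective
if $Q$ is simply-connected, or $u$ is surjective, or $v'$ is injective.

(2) Let $Q$ be simply-connected, and smooth or complex analytic.
An infinitesimal diagram is integrable if and only if its monodromy is trivial.
This holds if $u$ is surjective or $v$ is injective.

(3) A nondegenerate infinitesimal diagram is integrable if and only if
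there is a morphism $\kappa_W:Q\to\GL(W)$ with $\kappa_W(gq)=gsg^{-1}$ for all $g\in\hG$.
\end{proposition}

\begin{proof}
(1) Let $(f_W,f_V):\cL D\to\cL D'$ be a morphism. Since $G$ is connected, $f_W$ is $G$-linear.
If $Q$ is simply-connected, then $H$ is connected and $f_V$ is $H$-linear.
In the other two cases this follows from $f_Vu=u'f_W$ and $v'f_V=f_Wv$, respectively.

(2) Here $(G,H)=(\hG,\hH)$ by Proposition \ref{prop_universal}.
So the diagram is integrable if and only if $V$ integrates to the connected group $\hH$.
This is automatic if $V$ is a quotient or a submodule of $W$.

(3) If the diagram is integrable, take the action of $\kappa(x)$ for $\kappa_W(x)$.
Conversely, let $\kappa_W$ be given.
The group $\hG\rtimes_{\hPhi}\langle s\rangle$ acts on $Q$ and on $W$, and $\kappa_W$ is equivariant for it.
Its element $gsg^{-1}$ acts on $Q$ as $s_{gq}$.
Hence $\kappa_W(x\rhd y)=\kappa_W(x)\kappa_W(y)\kappa_W(x)^{-1}$.
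Apply Lemma \ref{lem_make} to $K\times\GL(W)$ and $x\mapsto(s_xs_q^{-1},\kappa_W(x)s^{-1})$.
Universality gives a representation $G\to\GL(W)$ sending $c(x)$ to $\kappa_W(x)s^{-1}$ and satisfying $sgs^{-1}=\Phi(g)$.
Its pullback to $\hG$ is the given representation, since the two agree on the generators $g\hPhi(g)^{-1}$.
We conclude by Remark \ref{rem_diag}(2).
\end{proof}

In the smooth and complex analytic settings, the condition in (3) just says that $s$ commutes with $\hH$ on $W$.
For varieties the map $\kappa_W$ must in addition be algebraic.

\begin{proposition}\label{prop_alg}
For a simply-connected variety $Q$, the following are equivalent.
\begin{itemize}
\item[(a)] Every nondegenerate infinitesimal diagram is integrable.
\item[(b)] Every regular infinitesimal diagram is integrable.
\item[(c)] No eigenvalue of $\varphi$ on $\fk/[\fk,\fk]$ is a root of unity.
\end{itemize}
\end{proposition}

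\begin{proof}
The group $K_q$ is connected, so it lies in $[K,K]$ by Lemma \ref{lem_hg}(3).
Then $Q\to K/[K,K]$ is a fiber bundle with connected fibers, and $K/[K,K]$ is simply-connected.
Hence $K$ has no nontrivial quotient which is an abelian variety or a torus.
By Chevalley's structure theorem $K$ is affine, and its radical is unipotent.
The radical $\hat{\mathfrak u}$ of the central extension $\hg$ is therefore nilpotent.
Thus $\hG$ is an algebraic group, the semidirect product of a semisimple and a unipotent group,
and a representation of $\hg$ on which $\hat{\mathfrak u}$ acts nilpotently is a rational representation of $\hG$.
Applying this to a faithful representation of $K$, we see that $\hG\to K$ and $\hG\to Q$ are algebraic.

Assume (c), and take a nondegenerate infinitesimal diagram.
By Lie's theorem, $\hat{\mathfrak u}$ acts on each composition factor $W_i$ of the $\hg$-module $W$ by scalars.
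These are given by the character $\chi_i=\mathrm{tr}_{W_i}/\dim W_i$ of $\hg$.
Since $s$ identifies $W$ with its twist by $\hphi$, the finite set $\{\chi_i\}$ is permuted by $\hphi$.
By (c) and Lemma \ref{lem_hg}(3), all $\chi_i$ vanish, so $W$ is rational.
The regular map $g\mapsto gsg^{-1}$ is constant on the cosets of $\hH$,
because $\hH$ is connected and $\hh$ commutes with $s$.
So (a) follows from (Des) and Proposition \ref{prop_diff}(3).

Clearly (a) implies (b). Suppose that (c) fails.
By Lemma \ref{lem_hg}(3) there is a nonzero character $\chi$ of $\hg$ with $\chi\circ\hphi=\zeta\chi$,
where $\zeta$ is a primitive $m$-th root of unity and $m\ge2$.
Let $W$ have a basis $e_j$ ($j\in\mathbb Z/m$), and put
\[
Xe_j=\zeta^{-j}\chi(X)e_j,\qquad se_j=2e_{j+1}.
\]
Then $sXs^{-1}=\hphi(X)$ and $1-s$ is invertible, so we obtain a regular infinitesimal diagram with $V=W$.
Writing $\chi$ also for the integrated homomorphism $\hG\to\bC$, we have
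\[
gsg^{-1}e_0=2\exp\bigl((\zeta^{-1}-1)\chi(g)\bigr)e_1 .
\]
The exponential is a nontrivial homomorphism $\hG\to\bC^\times$, and $\hG$ has no such homomorphism which is algebraic.
So (b) fails by Proposition \ref{prop_diff}(3).
\end{proof}

\section{Main theorem}

Using the equivalence in (1) below, we call a module nondegenerate if its diagram is,
and we regard $\cL$ as a functor on $\Mod(Q)$.

\begin{theorem}\label{thm_main}
Let $Q$ be a connected transitive quandle space and $q\in Q$.

(1) The assignment $\cA\mapsto(W(\cA),\eta_q,\cA_q,u_q,v_q)$ is an equivalence
\[
\Mod(Q)\simeq\Diag(G,H,\Phi).
\]
Under it $\tau_{qq}=uv$, so regular modules correspond to regular diagrams.

(2) The functor $\cL:\Mod(Q)\to\Diag(\hg,\hh,\hphi)$ is faithful.
It is full if $Q$ is simply-connected, and its restriction to nondegenerate modules is full for every $Q$.

(3) Let $Q$ be simply-connected, and smooth or complex analytic.
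The essential image of $\cL$ consists of the objects with trivial monodromy $\pi_2(Q)\to\GL(V)$.
It contains all nondegenerate objects, and $\cL$ is an equivalence if $\pi_2(Q)=0$.

(4) For every $Q$, a nondegenerate infinitesimal diagram is in the essential image of $\cL$
if and only if $\hG\to\GL(W);\ g\mapsto gsg^{-1}$ descends to a morphism $Q\to\GL(W)$.

(5) Let $Q$ be a simply-connected variety.
The essential image of $\cL$ contains all nondegenerate (equivalently, all regular) objects
if and only if no eigenvalue of $\varphi$ on $\fk/[\fk,\fk]$ is a root of unity.
\end{theorem}

\begin{proof}
Once (1) is known, (2)--(5) follow from Propositions \ref{prop_diff} and \ref{prop_alg}.

Let $\cA$ be a linear module.
By Proposition \ref{prop_action}, $G^+$ acts on $\cA$,
so $V=\cA_q$ is a representation of $H$ and $G^+$ acts on sections.
Since $G^+$ is generated by the $\kappa(x)$, which act as $\eta_x$,
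it preserves $W=W(\cA)$, and (F1) holds for all $g\in G^+$.
The space $W$ is finite dimensional by Proposition \ref{prop_finite}, and its elements are morphisms $Q\to\cA$.
Finitely many evaluation maps separate the elements of $W$,
and $g\mapsto(gw)(z)=g(w(g^{-1}z))$ is a morphism.
Hence $W$ is a representation of $G$.
By (F1), the maps $u=u_q$ and $v=v_q$ are $H$-linear, and
\[
v_{gq}(\cA_{gq})=g\,v(V),\qquad\ker u_{gq}=g\ker u\qquad(g\in G).
\]
So (D1) and (D2) follow from (F2) and (F3).
A homomorphism of modules commutes with $G^+$,
and it induces a morphism of diagrams by Proposition \ref{prop_factor}(3).

Conversely, take a diagram.
Let $\cA=G\times_HV$ be the associated vector bundle on $Q=G/H$, and put $\psi=1-uv$.
As $\psi$ is invertible and commutes with $H$, the rule $s[g,a]=[\Phi(g),\psi a]$
extends the action of $G$ on $\cA$ to $G^+$.
Let $\eta_x$ be the action of $\kappa(x)$. Then (M1) follows from \eqref{eq_kappa}.
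Let $g_x\in\As(Q)$ act on $W$ as $\kappa(x)$, and define
\[
u_{gq}(w)=[g,u(g^{-1}w)],\qquad v_{gq}([g,a])=g\,v(a).
\]
These maps are well defined, and they are bundle morphisms by (Des).
They are $G$-equivariant by construction, and $s$-equivariant by Remark \ref{rem_diag}(1).
This gives (F1).
Condition (F2) holds at $q$, hence everywhere, and (F3) is (D2).
By Proposition \ref{prop_factor}(1), $\tau_{xy}=u_{x\rhd y}v_x$ makes $\cA$ a linear module.
A morphism of diagrams induces a $G^+$-equivariant bundle map,
which is a homomorphism of modules by Proposition \ref{prop_factor}(3).

The diagram of the module just constructed is naturally isomorphic to the given one,
by the uniqueness in Proposition \ref{prop_factor}(2).
In the other direction, let $\cA$ be a linear module.
The natural bundle isomorphism $G\times_H\cA_q\to\cA$ is $G$-equivariant,
and it commutes with $s$ because $\eta_{qq}=1-uv$.
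It therefore commutes with $\eta$ and with all $u_x$ and $v_x$, and hence with $\tau$.
\end{proof}

\subsection{Regular $s$-manifolds}

We recall what we need from \cite[\S\S4--5]{Takahashi2021}.
A representation of $(T,\sigma)$ is a tuple $(V,\rho,\delta,\theta,\psi)$,
consisting of a representation $(V,\rho,\delta,\theta)$ of the Lie-Yamaguti algebra $T$
and a compatible $\psi\in\GL(V)$.
It is regular if $V$ is finite dimensional and $1-\psi$ is invertible.
The total space of a regular module $\cA$ is a regular $s$-manifold with the operation
$(x,a)\rhd(y,b)=(x\rhd y,\eta_{xy}b+\tau_{xy}a)$.
The representation $\cF(\cA)$ is read off from its infinitesimal $s$-manifold $T\oplus\cA_q$ at $(q,0)$,
with $\psi=\eta_{qq}$.
Here $\bK$ is the base field of the setting.

\begin{theorem}\label{thm_regular}
Let $Q$ be a connected regular $s$-manifold, in any of the three settings.

(1) There is an equivalence between $\Rep^r(T,\sigma)$ and the category of regular infinitesimal diagrams
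under which $\cF$ corresponds to $\cL$.

(2) The functor $\cF$ is fully faithful. Its essential image is described by Theorem \ref{thm_main}(4).

(3) If $Q$ is a simply-connected variety, then $\cF$ is an equivalence if and only if
no eigenvalue of $\sigma$ on $T/(T*T+[T,T,T])$ is a root of unity.
\end{theorem}

\begin{proof}
(1) Let $\hH_0$ be the identity component of $\hH$.
The universal cover $\tilde Q=\hG/\hH_0$ is a smooth or complex analytic regular $s$-manifold,
with the operation defined by $\hPhi$.
By Lemmas \ref{lem_ideal} and \ref{lem_hg}(2), $\hG$ is an envelope of $\tilde Q$.
So the Lie algebra of $\Tr(\tilde Q)$ is the quotient of $\hg$ by the largest ideal contained in $\hh$.
This quotient is $\fk$, since $K$ acts effectively on $Q$.
Hence $Q$ and $\tilde Q$ have the same triple $(\hg,\hh,\hphi)$, as well as the same $(T,\sigma)$.

The pullback of the module $G\times_HV$ to $\tilde Q$ is $\hG\times_{\hH_0}V$,
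so pullback commutes with $\cL$.
It commutes with $\cF$ because the infinitesimal $s$-manifold of the total space is a local invariant.
Over $\tilde Q$, the functor $\cF$ is an equivalence by \cite[Theorem 5.1]{Takahashi2021},
and $\cL$ is an equivalence between the regular objects by Theorem \ref{thm_main}(2) and (3).
Composing one with a quasi-inverse of the other proves (1).

(2) follows from (1) and Theorem \ref{thm_main}(2) and (4).

(3) By regularity $\fk=T\oplus\fk_q$, where $T$ is identified with $(1-\varphi)\fk$.
The products are $x*y=[x,y]_T$ and $[x,y,z]=[[x,y]_{\fk_q},z]$.
Since $[\fk_q,T]\subseteq T$, the subspace $T+[T,T]$ is an ideal, and it equals $\fk$ by Lemma \ref{lem_ideal}.
So $\fk_q$ is spanned by the elements $[x,y]_{\fk_q}$.
Together with $\fk_q\subseteq[\fk,\fk]$, this gives $[\fk,\fk]=(T*T+[T,T,T])\oplus\fk_q$.
Now apply Theorem \ref{thm_main}(5).
\end{proof}

For instance, take the affine line with $x\rhd y=x+\lambda(y-x)$ and $\lambda\ne0,1$.
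In the algebraic setting, $\cF$ is an equivalence exactly when $\lambda$ is not a root of unity.

\subsection{Further consequences and examples}

In the two corollaries $Q$ is connected and transitive.
The first is the geometric counterpart of the classification in \cite{Uematsu2023}.

\begin{corollary}\label{cor_simple}
The simple linear modules over $Q$ correspond to the following diagrams.
\begin{itemize}
\item[(a)] $W=0$, and $V$ is an irreducible representation of $H$. In this case $\tau=0$.
\item[(b)] $W$ is an irreducible representation of $G^+$ on which $s\neq1$, and the diagram is nondegenerate.
\end{itemize}
\end{corollary}

\begin{proof}
By the construction in the proof of Theorem \ref{thm_main},
submodules correspond to the $H$-stable subspaces $V'\subseteq V$ with $u(g\,v(V'))\subseteq V'$ for all $g\in G$.
This settles the case $W=0$.
Let $W\ne0$, and suppose that the module is simple.
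The subspace $\ker v\neq V$ defines a submodule, so it is zero.
For a nonzero $G^+$-submodule $W'\subseteq W$, the subspace $u(W')$ defines a submodule by (D1), and it is nonzero by (D2).
So $u(W')=V$. Then $v(V)=(1-s)W'\subseteq W'$, and $W'=W$ by (D2). Thus we are in case (b).

Conversely, an irreducible $W$ with $s\neq1$ satisfies (D2) with $V=(1-s)W$.
If $V'\neq0$ defines a submodule, then $v(V')$ is $s$-stable and generates $W$, so $V'\supseteq u(W)=V$.
\end{proof}

\begin{corollary}
Let $Q$ be smooth.
Then $\Mod(Q)$ is equivalent, by forgetting the smooth structure,
to the category of modules for which the vector bundle, the maps $\eta$, $\tau$ and the homomorphisms are only continuous.
\end{corollary}

\begin{proof}
Proposition \ref{prop_finite}(2) uses only continuity.
In the proof of Proposition \ref{prop_action}, local sections of $Y\to K$ show
that $E$ is a topological group, locally homeomorphic to $K\times C$, acting continuously on $\cA$.
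A locally Euclidean group is a Lie group (\cite{MZ1955}).
The continuous homomorphisms $E\to K$ and $\Phi_E$ are smooth,
and so is $c$ by (Des), since $c(\bar\gamma q)=\gamma\Phi_E(\gamma)^{-1}$.
Hence $G^+$ acts continuously on $\cA$.
Continuous representations of Lie groups are smooth,
so the proof of Theorem \ref{thm_main}(1) identifies the continuous modules with the same category of diagrams.
\end{proof}

\begin{example}\label{ex_sphere}
Let $Q=S^2$ be the symmetric space.
Then $\hg=\mathfrak{so}(3)$ by Lemma \ref{lem_hg}(3), and $(G,H)=(\mathrm{SU}(2),\mathrm U(1))$.
Take $W=0$, and let a generator of $\hh$ act on $V=\bR^2$ by a multiple of the infinitesimal rotation.
The monodromy is trivial only for a discrete set of multiples.
So the obstruction in Theorem \ref{thm_main}(3) does occur,
and $Q$ has infinitely many simple modules of rank $2$ with $\eta_{qq}=1$.

On the other hand, the axioms for a representation of $(T,\sigma)$ include
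\begin{gather*}
\rho(\sigma x)=\psi\rho(x)\psi^{-1},\qquad\theta(x,\sigma y)=\psi\theta(x,y),\\
\delta(x,y)=\theta(y,x)-\theta(x,y)+[\rho(x),\rho(y)]-\rho(x*y).
\end{gather*}
For $\psi=1$ they force $\rho$, $\theta$ and $\delta$ to vanish.
Hence no equivalence between $\Mod(Q)$ and all finite dimensional representations of $(T,\sigma)$
can match $(\cA_q,\eta_{qq})$ with $(V,\psi)$.

For $Q=\bR P^2$ the group $H$ maps onto $K_q=\mathrm O(2)$.
With $W=0$, the trivial character and the determinant give non-isomorphic modules with the same infinitesimal diagram.
So $\cL$ is not full in general.
\end{example}

\begin{example}
Let $Q=\bC^2\setminus\{0\}$ with $x\rhd y=y+\det(x,y)x$.
This quandle is transitive and not regular.
We have $G=K=\mathrm{SL}(2,\bC)$ and $H\cong\bC$, and $\Phi$ is conjugation by the unipotent element $s_q$.
Since $\pi_1(Q)=\pi_2(Q)=0$, the functor $\cL$ is an equivalence in the complex analytic setting.
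By Corollary \ref{cor_simple}, the simple modules with $\tau=0$ are the line bundles attached to the characters of $H$;
only the trivial character is algebraic.
The other simple modules are given by $W=\mathrm{Sym}^n\bC^2$ and $s=\lambda s_q$,
with $\lambda\in\bC^\times$ and $(n,\lambda)\ne(0,1)$.
Their rank is $n+1$ for $\lambda\neq1$, and $n$ for $\lambda=1$.
\end{example}

\begin{example}\label{ex_sharp}
(1) Let $Q=\bR$ with $x\rhd y=y$, which is connected but not transitive.
Take a nonzero $2\times2$ matrix $N$ with $N^2=0$ and a smooth function $f(x,y)$ with $f(x,x)=0$.
Then $\eta_{xy}=1$ and $\tau_{xy}=f(x,y)N$ define a linear module on $Q\times\bR^2$.
If $f\neq0$ vanishes near the diagonal, this module agrees with the one for $f=0$ near every point of $Q$,
but is not isomorphic to it.
So no infinitesimal data determine it.
For $f=e^{xy}-e^{x^2}$, the space $W(\cA)$ is infinite dimensional.

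(2) Let $Q$ be the set of transpositions of $\mathbb N$ under conjugation,
a transitive quandle of dimension $0$.
Let $W$ be the space of finitely supported functions on $\mathbb N$ with sum zero.
Put $\cA_x=(1-x)W$ and $u_x=1-x$, and let $v_x$ be the inclusion.
With the permutation action this is a factorization.
It defines a module of rank one with $W(\cA)=W$ infinite dimensional.
\end{example}

\end{document}
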